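# Gauge-invariant chiral interactions from the gravitational spin connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Yang-Mills term for the spin connection has been argued to induce a four-Fermi interaction that does not mix left- and right-handed currents. We show that the underlying amplitude is gauge dependent. We replace it with the exact, gauge-invariant tree amplitude of the general fourteen-parameter quadratic theory with a dynamical vierbein and non-degenerate torsion masses. Three classifications follow. First, the Yang-Mills kinetic term is free of ghosts and tachyons about flat space for exactly two one-parameter families of mass terms, associated with Immirzi parameter $\gamma=\pm1$. Second, for the unsymmetrized Dirac coupling, three linear conditions are necessary and sufficient for the chiralities to decouple at every loop order, up to graviton exchange. Third, for real couplings we determine all ghost- and tachyon-free amplitudes with left-left and right-right poles and no left-right current exchange. They necessarily violate parity. An explicit example gives the proposed four-Fermi interaction at low energy and leaves graviton exchange unmodified.

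## I. Introduction

The spin connection has been understood as the gauge field of local Lorentz symmetry since the work of Utiyama and Kibble [1]. In Einstein-Cartan theory it does not propagate, and eliminating it leaves a contact interaction between axial currents [2]. To describe more general theories, we write $A^{ab}_\mu=\omega^{ab}_\mu(e)+K_\mu{}^{ab}$, where $\omega(e)$ is torsion free, and decompose

$$K_{cab}=\eta_{ca}V_b-\eta_{cb}V_a+\epsilon_{cabd}S^d+q_{cab}. \tag{1}$$

Here $q_{cab}$ is traceless and has no totally antisymmetric part.¹ The chiral currents $J^a_{R,L}=\bar\Psi_{R,L}\gamma^a\Psi_{R,L}$ can couple to both vectors [3],

$$\mathcal L_\Psi=\bar\Psi(i\gamma^\mu\nabla_\mu-m)\Psi+(V_\mu,S_\mu)\,\mathcal J^\mu,\qquad \mathcal J^\mu=u_RJ_R^\mu+u_LJ_L^\mu , \tag{2}$$

where $\nabla$ is built from $\omega(e)$ and $u_{R,L}$ are constant two-component columns. The non-minimal coupling of [4] is

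$$u_{R,L}=\tfrac32(\alpha,\pm1)^{\mathsf T}, \tag{3}$$

so that $\mathcal J=\frac32(\alpha J_V,J_A)^{\mathsf T}$ with $J_{V,A}=J_R\pm J_L$. The action is real for real $\alpha$. The unsymmetrized Lagrangian $\bar\Psi(i\gamma^\mu D_\mu-m)\Psi$, with $D_\mu=\partial_\mu-\frac14A_{\mu ab}\gamma^a\gamma^b$, has $\alpha=i$. This follows from $K_{cab}\gamma^c\gamma^a\gamma^b=-6V_a\gamma^a+6iS_a\gamma^a\gamma^5$.

Following Donoghue's suggestion that the spin connection is confined or condensed [5], Alexander and Manton [6] combined the $\alpha=i$ coupling with

$$\mathcal L_{YM}=-\frac1{4g^2}F^{ab}_{\mu\nu}F_{ab}^{\mu\nu}. \tag{4}$$

They evaluated the $t$-channel exchange in Feynman gauge and replaced the momentum transfer by a cutoff, obtaining

$$\mathcal M_t=2\tilde G_F\,\mathcal O,\qquad \mathcal O\equiv J_R^{13}\cdot J_R^{24}+J_L^{13}\cdot J_L^{24}. \tag{5}$$

The superscripts label the two fermion lines. The ghosts of the non-compact gauge group and the effect of loops were left unresolved.

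Much is known about the free fields in theories of this kind. Propagators and spectra were obtained in [7,8] for parity-even actions and in [9–11] with parity violation. The sum of (4) and the Palatini action [12] contains a spin-2 tachyon, and was judged non-viable in [13]. The general four-Fermi interaction at zero momentum is given in [3]. To our knowledge, none of this work decides whether a consistently propagating spin connection can produce the chiral structure (5).

We will see that it can, and we will find every quadratic theory with non-degenerate torsion masses in which it does. The main tool is the closed amplitude (19). Before deriving it, let us explain why (4) must be supplemented.

> ¹ We take $\eta_{ab}=\mathrm{diag}(-1,1,1,1)$, $\epsilon^{0123}=1$, $\{\gamma^a,\gamma^b\}=-2\eta^{ab}$, $\gamma^5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and $F=dA+A\wedge A$. The dual $\star Z_{ab}=\frac12\epsilon_{abcd}Z^{cd}$ acts on the internal pair. Indices $i,j,l,r$ are spatial, and $\sigma_{1,3}$ are Pauli matrices. A contact term $\mathcal L=\frac12GJ\cdot J$ gives $\mathcal M_t=GJ^{13}\cdot J^{24}$.

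## II. On the gauge dependence of the pure theory

For $\alpha=i$ the vertex in flat space is $A_{cab}\Sigma^{cab}$, with spin current

$$\Sigma^{cab}=\tfrac14\Big[i\big(\eta^{ca}J_V^b-\eta^{cb}J_V^a\big)-\epsilon^{cabd}J_{A\,d}\Big].$$

Take massless fermions with momentum transfer $k$, so that $k\cdot J_{V,A}=0$. The vector-axial cross terms vanish in both of the contractions we need. Using $J_V^{13}\cdot J_V^{24}+J_A^{13}\cdot J_A^{24}=2\mathcal O$, we have

$$\Sigma^{13}_{cab}\Sigma^{24\,cab}=-\tfrac34\mathcal O,\qquad k^c\Sigma^{13}_{cab}\,k_d\Sigma^{24\,dab}=-\tfrac14k^2\mathcal O. \tag{6}$$

The propagator $g^2[\eta_{cd}-(1-\xi)k_ck_d/k^2]/k^2$ then gives

$$\mathcal M_t=-\frac{(2+\xi)\,g^2}{4k^2}\,\mathcal O. \tag{7}$$

At $\xi=1$ this is the result of [6] up to overall normalization. At $\xi=-2$ it vanishes.

The reason is that spin is not conserved separately from orbital angular momentum. By (6), $\partial_c\Sigma^{cab}\neq0$, so the linearized Yang-Mills equation with this source has no solution. Letting the vierbein fluctuate does not help, since it is absent from the quadratic part of (4). The six Lorentz modes of the vierbein need an action of their own. Terms quadratic in $K$ supply one, and they also provide the gap assumed in [5,6].

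## III. Interactions

We consider the general theory that is at most quadratic in curvature and torsion, with no cosmological constant,

$$\mathcal L=\frac{M^2}{2}R(e)+\mathcal L_K+\mathcal L_F+\mathcal L_\Psi,\qquad \kappa\equiv\frac1{6M^2}>0. \tag{8}$$

Terms linear in $F$ reduce to $R(e)$ and $K^2$ terms up to a divergence. The general mass term is

$$\mathcal L_K=-\tfrac12(V_\mu,S_\mu)\,C^{-1}(V^\mu,S^\mu)^{\mathsf T}-\tfrac1{24}\,q_{cab}(\mu_1+\mu_2\star)q^{cab}, \tag{9}$$

with $C^{-1}$ real and symmetric. Throughout, we assume that (9) is non-degenerate: $C^{-1}$ is invertible and $\mu=\mu_1+i\mu_2\neq0$.

It is convenient to trade each internal antisymmetric pair for a complex 3-vector,

$$\mathcal Z_j=Z_{0j}+\tfrac i2\epsilon_{jlr}Z_{lr},\qquad Z_{ab}Z^{ab}=-2\,\mathrm{Re}\,\mathcal Z_j\mathcal Z_j .$$

Then $\star$ acts as multiplication by $i$, and Lorentz transformations act by matrices $O\in SO(3,\mathbb C)$. In matrix expressions we identify a complex field $z$ with the column $(\mathrm{Re}\,z,\mathrm{Im}\,z)^{\mathsf T}$, so that

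$$\mathrm{Re}(az^2)=z^{\mathsf T}[a]z,\qquad [a]=\begin{pmatrix}\mathrm{Re}\,a&-\mathrm{Im}\,a\\-\mathrm{Im}\,a&-\mathrm{Re}\,a\end{pmatrix}.$$

The matrices $[a]$ are exactly the real symmetric traceless ones. We define $Q=[\mu]^{-1}$, which is traceless with $\det Q<0$.

The curvature $\mathcal F_{cd,j}$ is equivalent to two complex $3\times3$ matrices,

$$X_{ij}=\mathcal F_{0i,j}+\tfrac i2\epsilon_{ilr}\mathcal F_{lr,j},\qquad \Phi_{ij}=\mathcal F_{0i,j}-\tfrac i2\epsilon_{ilr}\mathcal F_{lr,j},$$

which transform as $X\to OXO^{\mathsf T}$ and $\Phi\to\bar O\Phi O^{\mathsf T}$. Let $X_2,X_1,X_0$ be the symmetric traceless, antisymmetric and trace parts of $X$, and write $X\cdot X=X_{ij}X_{ij}$.

The pieces $X_2,X_1,X_0,\Phi$ lie in the representations $(2,0),(1,0),(0,0),(1,1)$. Each has one invariant square, and only the last two can be paired with a complex conjugate. Moreover, $X\cdot X-\Phi\cdot\Phi\propto\mathcal F_j\wedge\mathcal F_j$ is a total derivative. The general kinetic term is therefore

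$$\mathcal L_F=\mathrm{Re}\Big[\frac{a_2}{12}X_2\cdot X_2-\frac{a_1}4X_1\cdot X_1+\frac{a_0}6X_0\cdot X_0\Big]+\frac{b_0}{18}|\mathrm{tr}X|^2+\frac b2\,\Phi_{ij}\bar\Phi_{ji}, \tag{10}$$

with $a_n$ complex and $b,b_0$ real. Thus (8) has $1+5+8=14$ gravitational couplings, in agreement with [9].

We now calculate the exchange. Take $k$ timelike and work in its rest frame, where the fields depend only on time. Local Lorentz transformations make the vierbein perturbation symmetric, and diffeomorphisms set $h_{0\mu}=0$, where $h_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$. At linear order $K$ is gauge invariant, and $h$ couples as $\frac12h_{\mu\nu}T^{\mu\nu}$ to the conserved symmetric stress tensor. The result is therefore independent of these choices.

With $v=V+iS$, the decomposition (1) reads

$$\mathcal K_{0j}=-v_j+2q_j,\qquad \mathcal K_{ij}=\sqrt6\,q_{ij}-i\epsilon_{ijl}(v_l+q_l)-\delta_{ij}v_0 ,$$

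where $q_j$ and the symmetric traceless $q_{ij}$ are complex. The $v$ terms follow by substitution, and the $q$ terms span their orthogonal complement. One finds

$$K_{cab}K^{cab}=\mathrm{Re}\big[6v_\mu v^\mu+12(q_jq_j-q_{ij}q_{ij})\big]. \tag{11}$$

The only independent components of the linearized $\omega(e)$ are

$$\omega_{i0j}=-\tfrac12\dot h_{ij}\equiv\sqrt6\,p_{ij}-\delta_{ij}p_0,$$

with $p_{ij}$ traceless and both $p$'s real. Since the frequency is nonzero, we may use the $p$'s as variables in place of $h_{ij}$. The spatial part of the full connection is

$$\mathcal A_{ij}=\sqrt6\,z_{ij}-i\epsilon_{ijl}z_l-\delta_{ij}z_0,$$

$$z_{ij}=q_{ij}+p_{ij},\qquad z_l=v_l+q_l,\qquad z_0=v_0+p_0, \tag{12}$$

and the linearized curvature is $X=\Phi=\dot{\mathcal A}$. In particular,

$$X\cdot X=6\dot z_{ij}^2-2\dot z_l^2+3\dot z_0^2,\qquad \Phi_{ij}\bar\Phi_{ji}=6|\dot z_{ij}|^2-2|\dot z_l|^2+3|\dot z_0|^2 .$$

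Hence (10) gives each component of spin $n$ the kinetic term $\frac12\dot z^{\mathsf T}B_n\dot z$, where

$$B_2=[a_2]+6b,\qquad B_1=[a_1]-2b,\qquad B_0=[a_0]+3b+b_0 . \tag{13}$$

The Einstein-Hilbert term is $\frac{M^2}8[\dot h_{ij}\dot h_{ij}-(\dot h_{ii})^2]=(p_{ij}^2-p_0^2)/2\kappa$. Writing $T_{ij}=\dot\tau_{ij}$ and integrating by parts, the Lagrangians of the three sectors are

$$\begin{aligned}
\mathcal L_2&=\tfrac12\dot z_{ij}^{\mathsf T}B_2\dot z_{ij}+\tfrac12q_{ij}^{\mathsf T}Q^{-1}q_{ij}+\frac{p_{ij}^2}{2\kappa}+\sqrt6\,p_{ij}\tau_{ij},\\
\mathcal L_1&=\tfrac12\dot z_l^{\mathsf T}B_1\dot z_l-\tfrac12v_l^{\mathsf T}C^{-1}v_l-\tfrac12q_l^{\mathsf T}Q^{-1}q_l+v_l^{\mathsf T}\mathcal J_l,\\
\mathcal L_0&=\tfrac12\dot z_0^{\mathsf T}B_0\dot z_0+\tfrac12v_0^{\mathsf T}C^{-1}v_0-\frac{p_0^2}{2\kappa}+v_0^{\mathsf T}\mathcal J^0-p_0\tau_{ii}.
\end{aligned} \tag{14}$$

Each has the form $\frac12\dot z^{\mathsf T}B\dot z-\frac12x^{\mathsf T}Nx+x^{\mathsf T}s$. Here $x$ collects the independent fields, $s$ is their source, $N$ is invertible, and $z=Px$ is given by (12). Eliminating $x$ leaves the kernel

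$$(N+k^2P^{\mathsf T}BP)^{-1}=N^{-1}-k^2N^{-1}P^{\mathsf T}\Delta PN^{-1}, \tag{15}$$

as one verifies by multiplication, where

$$\Delta=B(1+k^2WB)^{-1},\qquad W=PN^{-1}P^{\mathsf T}. \tag{16}$$

With $\hat e=(1,0)^{\mathsf T}$, we read off from (14)

$$W_2=-Q-\kappa\hat e\hat e^{\mathsf T},\qquad W_1=C+Q,\qquad W_0=-C+\kappa\hat e\hat e^{\mathsf T}. \tag{17}$$

These matrices obey three sum rules,

$$W_0+W_1+W_2=0,\qquad \mathrm{tr}\,W_2=-\kappa,\qquad \mathrm{tr}\,B_2=-3\,\mathrm{tr}\,B_1 . \tag{18}$$

By (13), the last is the only restriction on the real symmetric matrices $B_n$.

The first term of (15), saturated with the sources, gives $\mathcal J_\mu^{\mathsf T}C\mathcal J^\mu-6\kappa[\tau_{ij}\tau_{ij}-\frac12(\tau_{ii})^2]$. In the second term, $PN^{-1}s$ for spins 2, 1 and 0 equals

$$-\sqrt6\,\kappa\big(\tau_{ij}-\tfrac13\delta_{ij}\tau_{ll}\big)\hat e,\qquad C\mathcal J_l,\qquad -C\mathcal J^0-\kappa\tau_{ii}\hat e .$$

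A factor of $-k^2$ is a time derivative on each source. Restoring covariance, we arrive at

$$\boxed{\begin{aligned}
\mathcal M_t={}&\mathcal J_\mu^{13\,\mathsf T}\Big[C\eta^{\mu\nu}-(k^2\eta^{\mu\nu}-k^\mu k^\nu)\,C\Delta_1C\Big]\mathcal J_\nu^{24}+Y^{13\,\mathsf T}\Delta_0Y^{24}\\
&+\frac{T^{13}_{\mu\nu}T^{24\,\mu\nu}-\frac12T^{13}T^{24}}{M^2k^2}+6\kappa^2(\Delta_2)_{11}\Big(T^{13}_{\mu\nu}T^{24\,\mu\nu}-\tfrac13T^{13}T^{24}\Big),
\end{aligned}} \tag{19}$$

where $T=T^\mu{}_\mu$ and $Y=C\,\partial_\mu\mathcal J^\mu+\kappa T\hat e$. The exchange kernel is rational in $k$, so (19) extends from timelike to all momenta. It holds for any fermion masses, and the $B_n$ need not be invertible. For identical fermions one subtracts the same expression with $3\leftrightarrow4$.

Two special cases provide checks. Since $F^{ab}_{\mu\nu}F_{ab}^{\mu\nu}=2\,\mathrm{Re}(X\cdot X+\Phi\cdot\Phi)$, the Yang-Mills term (4) has

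$$(B_2,B_1,B_0)=(-12,\,4,\,-6)\,\sigma_3/g^2 . \tag{20}$$

First add the mass term $-M_A^2K_{cab}K^{cab}/2g^2$, for which (11) gives $C=2Q=g^2\sigma_3/6M_A^2$. With $\alpha=i$, $m=0$ and $\kappa\to0$, (19) becomes

$$\mathcal M_t=-\frac{g^2}4\,\frac{3+k^2/M_A^2}{k^2+M_A^2}\,\mathcal O . \tag{21}$$

The same result follows from contracting (6) with the Proca propagator. It diverges as $M_A\to0$, in keeping with Section II.

Next take the Palatini-Holst action $\frac{M^2}2e^\mu_ae^\nu_b(F+\gamma^{-1}\star F)^{ab}_{\mu\nu}$ [14]. The $K^2$ part of the scalar curvature is $-6V^2+6S^2+\frac12q_{cab}q^{cab}$. The Holst term multiplies the corresponding complex quadratic form by $1+i/\gamma$, so

$$C=-Q=\kappa\,[1+i/\gamma]^{-1},\qquad W_1=0,\qquad W_0=-W_2=\frac{\kappa\,ww^{\mathsf T}}{1+\gamma^2},\qquad w=\begin{pmatrix}1\\ \gamma\end{pmatrix}. \tag{22}$$

The contact term $\mathcal J^{\mathsf T}C\mathcal J$ is then proportional to $\frac{\gamma^2}{\gamma^2+1}\big(J_A^2+\frac{2\alpha}\gamma J_A\cdot J_V-\alpha^2J_V^2\big)$, as found in [4]. With (20), the poles of $\Delta_0$ and $\Delta_2$ have

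$$m_0^2=-2m_2^2=g^2M^2\,\frac{\gamma^2+1}{\gamma^2-1}. \tag{23}$$

For $\gamma\to\infty$ these are the pseudoscalar and the tachyon of [13].

## IV. On ghosts and tachyons

Following [7], we call a theory *healthy* if its flat-space propagator, saturated with arbitrary admissible sources, has only simple poles at real, non-negative mass squared, with non-negative residues. The test includes modes that the fermions do not excite.

The massless sector always passes. The operator acting on $K$ alone is polynomial in $k$. Its determinant depends only on $k^2$ and is nonzero at $k=0$, so its inverse is regular on the light cone. Eliminating $K$ thus shifts $T^{\mu\nu}$ by a regular conserved tensor. By (14), it also multiplies the spin-2 and spin-0 parts of the Einstein operator by $1+O(k^2)$. The only massless pole is therefore the graviton, with its usual residue.

Since $PN^{-1}$ is onto, (15) shows that the remaining poles are those of the $\Delta_n$. The theory is healthy precisely when each has the form $\mathcal R_a/(k^2+m_a^2)$, with $m_a^2>0$ and $\mathcal R_a$ positive semidefinite.

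A nonzero eigenvalue of $WB$ always produces a pole, as one sees by applying (16) to the eigenvector. If $WB$ is nilpotent, $\Delta$ is a polynomial. Suppose there is a pole, and set $d=\mathrm{tr}(WB)$. There are three possibilities.

If $B$ and $W$ are both invertible, $\Delta=(B^{-1}+k^2W)^{-1}$ vanishes at infinity and equals the sum of its poles. Health then implies $B=\sum\mathcal R_a/m_a^2>0$ and $W^{-1}=\sum\mathcal R_a>0$. The converse follows by diagonalizing $B^{-1}$ and $W$ simultaneously.

If $B$ has rank one, $\Delta=B/(1+k^2d)$. This is healthy exactly when $d>0$ and $B\geq0$.

If $W$ has rank one, $\Delta=B-k^2BWB/(1+k^2d)$, with nonzero residue $BWB/d^2$. This is healthy exactly when $d>0$ and $W\geq0$.

*A sector is therefore healthy if and only if one of the following holds:*

- *(H0) $WB$ is nilpotent. There is then no pole.*
- *(H1) One of $B,W$ is positive semidefinite of rank one, and $\mathrm{tr}(WB)>0$. There is then one pole, with a rank-one residue.*
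- *(H2) Both $B$ and $W$ are positive definite.*

Let us apply this to the Yang-Mills term, allowing any mass term (9). All three matrices (20) are invertible and indefinite. This excludes (H2), and either remaining option forces $W_n$ to be singular.

Because $\mathrm{tr}\,W_2=-\kappa<0$, the spin-2 sector must satisfy (H0). Then $W_2$ has rank one and $\mathrm{tr}(W_2\sigma_3)=0$, which gives

$$W_2=-\tfrac\kappa2ww^{\mathsf T},\qquad w=(1,\gamma)^{\mathsf T},\qquad\gamma=\pm1 .$$

By (18), $W_0+W_1=\frac\kappa2ww^{\mathsf T}$. Two symmetric rank-one matrices with different images have a sum of rank two, so $W_0$ and $W_1$ must both be multiples of $ww^{\mathsf T}$. Conversely, when this is so, $w^{\mathsf T}\sigma_3w=0$ makes every $W_nB_n$ nilpotent. Solving (17), we conclude that *the theory with kinetic term (4) is healthy if and only if*

$$Q=\tfrac\kappa2ww^{\mathsf T}-\kappa\hat e\hat e^{\mathsf T},\qquad C=\lambda\,ww^{\mathsf T}+\kappa\hat e\hat e^{\mathsf T},\qquad \gamma=\pm1,\quad\lambda\in\mathbb R\setminus\{0\}. \tag{24}$$

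The member $\lambda=-\kappa/2$ is the Palatini-Holst action (22). A Holst term with $\gamma=\pm1$ thus removes the tachyon of [13], by sending both masses in (23) to infinity.

In these theories $w^{\mathsf T}\Delta_nw=0$, so every $g$-dependent term of (19) carries a power of $\kappa$. For the real coupling $\alpha=\gamma$ we have $w^{\mathsf T}\mathcal J=3\gamma J_R$, and

$$\mathcal M_t=9\lambda\,J_R^{13}\cdot J_R^{24}+O(\kappa). \tag{25}$$

This is a pure right-right interaction of arbitrary strength. It is a contact term, however, and the graviton is the only gravitational particle. A healthy massive mediator requires a different kinetic term, to which we will turn shortly.

## V. Chirality

We first ask how far the absence of left-right mixing extends for the coupling $\alpha=i$ used in [6]. Take $m=0$. The interaction in (2) becomes

$$\tfrac{3i}2\big(v\cdot J_L+\bar v\cdot J_R\big), \tag{26}$$

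and $u_R^{\mathsf T}Hu_L=-\frac94\mathrm{tr}\,H$ for any symmetric matrix $H$.

Freeze the metric by sending $\kappa\to0$, and suppose that (19) has no left-right term for arbitrary external currents. At order $k^0$ this requires $\mathrm{tr}\,C=0$, so $C^2$ is a nonzero multiple of the identity. At second order in $k$, the transverse and longitudinal parts then require $\mathrm{tr}\,B_1=\mathrm{tr}\,B_0=0$. By (13),

$$\mathrm{tr}\,C=b=b_0=0 . \tag{27}$$

Conversely, assume (27). Then $\mathcal L_K$ is the real part of a polynomial in $\mathcal K$, and $\mathcal L_F$ is the real part of a polynomial in $\mathcal F$. Since $\mathfrak{so}(3,1)_{\mathbb C}=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, the full nonlinear $\mathcal F$ depends on $\mathcal A$ and not on $\bar{\mathcal A}$. Together with (26), this gives the exact splitting

$$S=S_{EH}[e]+S_+[e,\mathcal K,\Psi_L,\bar\Psi_L]+S_-[e,\bar{\mathcal K},\Psi_R,\bar\Psi_R]. \tag{28}$$

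Fixing the vierbein leaves no gauge freedom in $K$, and non-degeneracy ensures that its propagator exists. By (28), no propagator or vertex joins the two sets of fields. With a regulator that acts on each line separately, every connected diagram lies in one set, and so does every counterterm.

We have shown that *the conditions (27) are necessary and sufficient for the two chiralities to decouple on a fixed metric, at every loop order and for any number of legs*. With a dynamical metric and a Dirac mass, any diagram joining them must contain a graviton line or a mass insertion. The family (27) has eleven parameters and includes (21).

The coupling (26) is not real, however. In addition, (27) makes $B_1$ and $W_1$ traceless, which excludes (H1) and (H2), so any spin-1 pole is unhealthy.

We therefore turn to real $u_R,u_L$. For massless fermions $Y=0$, and the current terms of (19) are $\sum G_{\chi\chi'}J_\chi^{13}\cdot J_{\chi'}^{24}$, with $\chi,\chi'\in\{R,L\}$ and

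$$G(k^2)=U^{\mathsf T}(C-k^2C\Delta_1C)U,\qquad U=(u_R,u_L).$$

We call the exchange *chiral* if $G_{LR}$ vanishes identically while $G_{RR}$ and $G_{LL}$ each have a pole. These are the properties of the propagating amplitude behind (5).

Suppose that a healthy theory has chiral exchange. Then $U$ is invertible, since otherwise $G_{LR}^2=G_{LL}G_{RR}$. The spin-1 sector has a pole, so it does not satisfy (H0). Nor can it satisfy (H1), because a diagonal rank-one residue has only one nonzero entry. Hence $B_1>0$ and $W_1>0$.

Now $G(0)=U^{\mathsf T}CU$ is diagonal and invertible, and

$$k^2\,G(0)\big[G(0)-G(k^2)\big]^{-1}G(0)=U^{\mathsf T}\big(B_1^{-1}+k^2W_1\big)U .$$

The left side is diagonal for all $k^2$, so both terms on the right are diagonal. It follows that

$$\begin{gathered}U^{\mathsf T}CU=\mathrm{diag}(c_R,c_L),\qquad U^{\mathsf T}QU=\mathrm{diag}(y_R,y_L),\qquad B_1=U\,\mathrm{diag}(\beta_R,\beta_L)\,U^{\mathsf T},\\ \beta_\chi>0,\qquad c_\chi+y_\chi>0,\qquad c_\chi\neq0,\qquad y_Ry_L<0,\end{gathered} \tag{29}$$

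where the last inequality comes from $\det Q<0$.

The sum rules (18) now give both $\mathrm{tr}\,B_2<0$ and $\mathrm{tr}\,W_2<0$. This excludes (H1) and (H2) for spin 2, so $W_2B_2$ is nilpotent.

Conversely, (29) makes the spin-1 sector satisfy (H2), and substitution gives

$$G_{LR}=0,\qquad G_{\chi\chi}(k^2)=c_\chi\,\frac{1+\beta_\chi y_\chi k^2}{1+\beta_\chi(c_\chi+y_\chi)k^2}. \tag{30}$$

The poles do not cancel, because $c_\chi\neq0$. *Thus a theory (8) with real couplings is healthy and has chiral exchange if and only if (29) holds, $W_2B_2$ is nilpotent, and the spin-0 sector satisfies one of (H0)–(H2).*

Every set of numbers allowed by (29) is realized. Take $u_{R,L}=\rho_{R,L}(1,\pm1)^{\mathsf T}$ and $Q=y\sigma_1$. Then $U^{\mathsf T}QU=2y\,\mathrm{diag}(\rho_R^2,-\rho_L^2)$, which can be matched to any $y_R,y_L$ of opposite sign. Define $C$ and $B_1$ by (29), and choose

$$B_0=0,\qquad B_2=\mathrm{diag}(0,-3\,\mathrm{tr}\,B_1).$$

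Since $(W_2)_{22}=0$, we have $B_2W_2B_2=0$. Hence $W_2B_2$ is nilpotent and $\Delta_2=B_2$. Moreover $(\Delta_2)_{11}=0$ and $\Delta_0=0$, so the stress tensors in (19) interact exactly as in General Relativity.

Two consequences hold throughout this class. First, (30) implies

$$\frac1{G_{\chi\chi}(\infty)}-\frac1{G_{\chi\chi}(0)}=\frac1{y_\chi},$$

which has opposite signs for the two chiralities. The functions $G_{RR}$ and $G_{LL}$ can never coincide, so *healthy chiral exchange necessarily violates parity*. Second, the chirality with $y_\chi<0$ must have $c_\chi>0$. If the two Fermi constants are equal, as in (5), the interaction is therefore repulsive between like charges.

The simplest example has $\alpha=1$, $C=c\,\mathbb 1$, $Q=y\sigma_1$ and $B_1=\beta\,\mathbb 1$, with $\beta>0$ and $0<|y|<c$. By (13), its kinetic couplings are $a_2=3\beta$, $a_1=a_0=0$, $b=-\beta/2$ and $b_0=3\beta/2$. The Lagrangian is

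$$\begin{aligned}\mathcal L={}&\frac{M^2}2R(e)+\frac\beta4\Big[\mathrm{Re}\,X_2\cdot X_2+\tfrac13|\mathrm{tr}X|^2-\Phi_{ij}\bar\Phi_{ji}\Big]\\&-\frac{V^2+S^2}{2c}+\frac{q_{cab}\star q^{cab}}{24y}+\mathcal L_\Psi\big|_{\alpha=1}.\end{aligned} \tag{31}$$

It is real, gauge invariant and healthy. It propagates the graviton and two vectors with $m_{R,L}^{-2}=\beta(c\pm y)$. For massless fermions, its complete $t$-channel tree amplitude is

$$\mathcal M_t=\frac{9c}2\left[\frac{1+\beta yk^2}{1+k^2/m_R^2}\,J_R^{13}\cdot J_R^{24}+\frac{1-\beta yk^2}{1+k^2/m_L^2}\,J_L^{13}\cdot J_L^{24}\right]+\frac{T^{13}_{\mu\nu}T^{24\,\mu\nu}}{M^2k^2}. \tag{32}$$

At low momentum the current terms reduce to (5), with $\tilde G_F=9c/4$. For $1/\beta c\ll k^2\ll1/\beta|y|$ they approach $9\mathcal O/(2\beta k^2)$. Both regimes described in [6] are thus recovered, and the cutoff introduced there is replaced by the vector masses.

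## VI. Discussion

We have replaced the gauge-dependent amplitude of the pure theory with the gauge-invariant expression (19). We then used it to decide when the Yang-Mills term is healthy, when the chiralities decouple exactly, and when a healthy spin connection mediates chiral exchange. The interaction proposed in [6] survives in (32), although no theory in our class with the kinetic term (4) can produce it through healthy poles.

Several ingredients come from earlier work. The fourteen-parameter action, its separation into spin sectors and its generic propagator are given in [9], and (19) can be regarded as a closed form of that propagator evaluated on fermion sources. Positivity tests for the generic case appear in [9–11]. In particular, $\mathrm{tr}\,W_2<0$ reproduces the finding of [10] that two massive spin-2 modes cannot both be healthy. The solutions (24) and (31) lie on parity-odd loci where poles disappear. They are outside both the generic analysis of [9] and the parity-even catalogue of [8].

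Removing an unwanted mode by making it infinitely heavy is an established technique [7,15]. The coupling of each Weyl spinor to one half of the connection is familiar from self-dual gravity [16]. What (27) adds is that, in the general quadratic theory, a tree-level test already forces the exact splitting.

Boos and Hehl [17] proposed that gravitational four-Fermi terms might arise from heavy connection quanta, and healthy models with spin-1 torsion can be found in [7,18,19]. If derivatives of the torsion are admitted as independent invariants, one may simply add Maxwell terms for $V$ and $S$. Here the kinetic term is built from the Lorentz field strength alone. This restriction is what leads to the sum rules (18) and to parity violation.

Our results have definite limits. We assumed non-degenerate torsion masses, and health refers to the linearized theory about flat space. The conditions that remove the spin-2 poles are tunings, which we have not shown to be radiatively stable. Such constraints can also fail at nonlinear order [20]. The models (24) and (31) should therefore be treated as effective theories.

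Finally, the all-orders statement (28) and the healthy amplitude (32) concern different theories, since the first requires $b=0$ and the second $b<0$. We expect the vector self-interactions in (31) to generate left-right mixing in loops. Its size will matter for any attempt to place the right-handed interaction in a dark sector, as suggested in [6].
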